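\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\RR}{\mathbb R}
\newcommand{\Def}[1]{\textbf{#1}}
\def\vol{{\rm Vol}}
\def\sp{{\rm sp}}

\keywords{Godbersen's conjecture, mixed volume inequalities, locally
anti-blocking bodies, difference bodies}

\begin{document}

\title{Godbersen's inequality for $n$ different bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much a mixed volume of $n$ convex bodies in $\RR^n$ can grow when $k$
of them are reflected in the origin. If either the reflected or the unreflected
bodies are locally anti-blocking, and the others are arbitrary, we show that the
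largest possible factor is $\binom nk$. This gives the sharp Rogers--Shephard
inequality for mixed volumes when all bodies but one are locally anti-blocking.
With no assumption on the bodies we obtain the factor $n^k/k!$, which is
asymptotically sharp for $k=o(\sqrt n)$. The sharp inequality for arbitrary
bodies is not proved here.
\end{abstract}

\section{Introduction and results}\label{sec:intro}

Godbersen \cite{Godbersen} conjectured in 1938 that every convex body
$K\subseteq\RR^n$ satisfies
\begin{equation}\label{eq:godbersen}
V_n(-K[k],K[n-k])\ \le\ \binom nk\vol(K).
\end{equation}
This was verified for anti-blocking bodies by Artstein-Avidan, Sadovsky and
Sanyal \cite{ASS}, and for locally anti-blocking bodies by Sadovsky
\cite{Sadovsky}. Kotrbat\'y and Mouamine \cite{KM} then proved it in general,
and the equality cases were settled in \cite{FPS,FKMW}.

In all of these results the $n$ arguments of the mixed volume come from a single
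body. This note concerns the multilinear form of \eqref{eq:godbersen}, in which
the arguments are unrelated.

\begin{conj}\label{conj:mixed}
For $0<k<n$ and convex bodies $B_1,\dots,B_k,C_1,\dots,C_{n-k}\subseteq\RR^n$,
\begin{equation}\label{eq:mixed}
V_n(-B_1,\dots,-B_k,C_1,\dots,C_{n-k})\ \le\
\binom nk\,V_n(B_1,\dots,B_k,C_1,\dots,C_{n-k}).
\end{equation}
\end{conj}

The constant cannot be lowered, since there is equality when all the bodies are
the same simplex \cite{RS}. The inclusion $-K\subseteq nK$, valid for bodies with
centroid at the origin, gives \eqref{eq:mixed} for $k=1$, and gives the constant
$n^k$ in general. Applied directly, the argument of \cite{KM} bounds the left
side of \eqref{eq:mixed} by mixed volumes in which some bodies are repeated and
others are missing. The task is to compare these with the right side.

Our main result does so under an assumption on only one of the two families.

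\begin{thm}\label{thm:main}
Inequality \eqref{eq:mixed} holds whenever $B_1,\dots,B_k$ are locally
anti-blocking and $C_1,\dots,C_{n-k}$ are arbitrary convex bodies. The same is
true with the roles of the two families exchanged.
\end{thm}

Taking all the bodies equal recovers the inequality of \cite{Sadovsky}, with no
decomposition into orthants. Summing over all choices of the reflected bodies
gives a multilinear version of the Rogers--Shephard inequality \cite{RS}.

\begin{cor}\label{cor:difference}
Let $K_1,\dots,K_n\subseteq\RR^n$ be convex bodies, at least $n-1$ of which are
locally anti-blocking. Then
\[
V_n(K_1-K_1,\dots,K_n-K_n)\ \le\ \binom{2n}{n}\,V_n(K_1,\dots,K_n),
\]
and the constant is sharp.
\end{cor}

For arbitrary bodies we improve the constant $n^k$ by a factor of $k!$.

\begin{thm}\label{thm:general}
For $0<k<n$ and all convex bodies
$B_1,\dots,B_k,C_1,\dots,C_{n-k}\subseteq\RR^n$,
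\[
V_n(-B_1,\dots,-B_k,C_1,\dots,C_{n-k})\ \le\
\frac{n^k}{k!}\,V_n(B_1,\dots,B_k,C_1,\dots,C_{n-k}).
\]
\end{thm}

Since $n^k/k!=\binom nk\prod_{i=0}^{k-1}(1-i/n)^{-1}$, this is
Conjecture~\ref{conj:mixed} up to a factor $1+O(k^2/n)$ when $k\le\sqrt n$.

These results are partial. Theorem~\ref{thm:general} loses an exponential factor
when $k$ is proportional to $n$, and we do not prove Conjecture~\ref{conj:mixed}
for arbitrary bodies. Nor do we make progress on the conjecture of F\'ary and
R\'edei on the smallest symmetric body containing $K$, for which see
\cite{AEFO,FK}.

Both proofs start from the following lemma, which contains $n$ auxiliary bodies
that we are free to choose. It is the multilinear form of the argument of
Kotrbat\'y and Mouamine, and the idea of its proof is theirs. Inequalities of the
same shape without the reflection are known as reverse Khovanskii--Teissier or
B\'ezout inequalities; see \cite{LX,Xiao}. We write $\mathcal B$ for the list
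$B_1,\dots,B_k$, $\mathcal C$ for the list $C_1,\dots,C_{n-k}$, and
$\mathcal L_I$ for the list $(L_i)_{i\in I}$.

\begin{lem}\label{lem:reference}
For all convex bodies $L_1,\dots,L_n\subseteq\RR^n$,
\begin{equation}\label{eq:reference}
V_n(L_1,\dots,L_n)\,V_n(-\mathcal B,\mathcal C)\ \le\
\sum_{\substack{I\subseteq[n]\\ |I|=k}}
V_n(\mathcal L_I,\mathcal C)\,V_n(\mathcal B,\mathcal L_{I^c}).
\end{equation}
\end{lem}

For Theorem~\ref{thm:main} the $L_i$ will be the coordinate segments. For
Theorem~\ref{thm:general} they will be a list of largest mixed volume drawn from
$\mathcal B$, after a normalization taken from Gurvits' van der Waerden
inequality for mixed volumes \cite{Gurvits}.

\section{Definitions and previous results}\label{sec:def}

A \Def{convex body} is a non-empty compact convex set, possibly with empty
interior. For $I\subseteq[n]=\{1,\dots,n\}$ let $E_I=\sp\{e_i:i\in I\}$, and let
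$P_I$ be the orthogonal projection onto $E_I$. A convex body $K$ is
\Def{locally anti-blocking} if $P_IK=K\cap E_I$ for every $I\subseteq[n]$. The
class contains all $1$-unconditional bodies and all anti-blocking bodies, in
particular the simplex with vertices $0,e_1,\dots,e_n$. An operation applied to a
list of bodies is applied to each entry.

The \Def{mixed volume} $V_n$ is normalized by $V_n(K[n])=\vol(K)$, where $K[j]$
stands for $j$ copies of $K$. It is symmetric, non-negative, continuous, monotone
and Minkowski linear in each argument. It is positive when all its arguments have
interior points, and it is unchanged when a linear map of determinant $\pm1$ is
applied to all of them. In particular,
\begin{equation}\label{eq:swap}
V_n(-\mathcal B,\mathcal C)=V_n(\mathcal B,-\mathcal C).
\end{equation}
We use three further classical facts, all found in \cite{Schneider}. The first is
Theorem~5.3.1 there, and the other two are in Sections~7.3 and~7.4.

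\begin{fact}\label{fact:product}
Let $E\subseteq\RR^N$ be a subspace of dimension $j$. If $\mathcal K$ is a list
of $j$ convex bodies in $E$, and $\mathcal M$ is a list of $N-j$ convex bodies in
$\RR^N$, then
\[
\binom Nj V_N(\mathcal K,\mathcal M)
=V_j(\mathcal K)\,V_{N-j}(P_{E^\perp}\mathcal M).
\]
The mixed volumes on the right are computed in $E$ and in $E^\perp$. Moreover, a
mixed volume vanishes if more than $j$ of its arguments lie in $E$.
\end{fact}

\begin{fact}[Alexandrov--Fenchel inequality]\label{fact:AF}
For convex bodies $K,L$ and a list $\mathcal M$ of $n-2$ convex bodies in
$\RR^n$,
\[
V_n(K,L,\mathcal M)^2\ \ge\ V_n(K,K,\mathcal M)\,V_n(L,L,\mathcal M).
\]
\end{fact}

\begin{fact}[General Brunn--Minkowski theorem]\label{fact:BM}
For a list $\mathcal C$ of $n-k$ convex bodies in $\RR^n$, the function
$K\mapsto V_n(K[k],\mathcal C)^{1/k}$ is concave with respect to Minkowski
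combinations.
\end{fact}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Lemma \ref{lem:reference}]
Define maps $\RR^n\to\RR^{2n}$ by $\iota_1x=(x,0)$, $\iota_2x=(0,x)$ and
$\Delta x=(x,x)$. We evaluate and then estimate
\[
M=\binom{2n}{n}\,
V_{2n}(\Delta L_1,\dots,\Delta L_n,\ \iota_1\mathcal C,\ \iota_2\mathcal B).
\]
The map $(x,y)\mapsto(y,x-y)$ has determinant $\pm1$. It sends $\Delta L_i$ to
$\iota_1L_i$, $\iota_1C_j$ to $\iota_2C_j$, and $\iota_2B_j$ to
$\{(b,-b):b\in B_j\}$. Apply it, and use Fact~\ref{fact:product} with
$E=\iota_1\RR^n$. This gives
\[
M=V_n(L_1,\dots,L_n)\,V_n(-\mathcal B,\mathcal C).
\]
On the other hand, $\Delta L_i\subseteq\iota_1L_i+\iota_2L_i$. By monotonicity
and multilinearity,
\[
M\ \le\ \binom{2n}{n}\sum_{I\subseteq[n]}
V_{2n}(\iota_1\mathcal L_I,\ \iota_1\mathcal C,\
\iota_2\mathcal B,\ \iota_2\mathcal L_{I^c}).
\]
If $|I|\ne k$, then more than $n$ arguments lie in one of the subspaces
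$\iota_1\RR^n$, $\iota_2\RR^n$, so the term vanishes. If $|I|=k$, then by
Fact~\ref{fact:product} the term equals
$\binom{2n}{n}^{-1}V_n(\mathcal L_I,\mathcal C)\,
V_n(\mathcal B,\mathcal L_{I^c})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:swap} and the identity $\binom nk=\binom n{n-k}$, it is enough to
treat the case where the $B_i$ are locally anti-blocking. For $|I|=k$ put
\[
b_I=V_k(P_I\mathcal B),\qquad c_I=V_{n-k}(P_{I^c}\mathcal C).
\]
Let $L_i=[0,e_i]$. The mixed volume of $j$ mutually orthogonal unit segments in
their span is $1/j!$. Hence $V_n(L_1,\dots,L_n)=1/n!$, and
Fact~\ref{fact:product} gives
\[
V_n(\mathcal L_I,\mathcal C)=\frac{(n-k)!}{n!}\,c_I,\qquad
V_n(\mathcal B,\mathcal L_{I^c})=\frac{k!}{n!}\,b_I .
\]
With these values Lemma~\ref{lem:reference} reads
\begin{equation}\label{eq:upper}
V_n(-\mathcal B,\mathcal C)\ \le\ \binom nk^{-1}\sum_{|I|=k}b_Ic_I .
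\end{equation}
So far the bodies were arbitrary. Since each $B_j$ is locally anti-blocking, we
have $P_IB_j\subseteq B_j$. Monotonicity and Fact~\ref{fact:product} now give,
for every $I$ of size $k$,
\begin{equation}\label{eq:lower}
V_n(\mathcal B,\mathcal C)\ \ge\ V_n(P_I\mathcal B,\mathcal C)
=\binom nk^{-1}b_Ic_I .
\end{equation}
Thus the right side of \eqref{eq:upper} is a sum of $\binom nk$ terms, each at
most $V_n(\mathcal B,\mathcal C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:difference}]
By multilinearity,
\[
V_n(K_1-K_1,\dots,K_n-K_n)
=\sum_{S\subseteq[n]}V_n(-\mathcal K_S,\mathcal K_{S^c}).
\]
The terms $S=\emptyset$ and $S=[n]$ both equal $V_n(K_1,\dots,K_n)$. For any
other $S$, at least one of the lists $\mathcal K_S$, $\mathcal K_{S^c}$ consists
of locally anti-blocking bodies. By Theorem~\ref{thm:main} the corresponding term
is at most $\binom n{|S|}V_n(K_1,\dots,K_n)$. It remains to use
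$\sum_k\binom nk^2=\binom{2n}n$. Equality holds when every $K_i$ is the simplex
with vertices $0,e_1,\dots,e_n$, by \cite{RS}.
\end{proof}

\section{Arbitrary convex bodies}\label{sec:general}

In this section we prove Theorem~\ref{thm:general}. Both sides of the inequality
are continuous, so we may assume that all the bodies have interior points. All
mixed volumes below are then positive. For $t\in[0,\infty)^k$ set
\[
g(t)=V_n\big((t_1B_1+\dots+t_kB_k)[k],\ \mathcal C\big).
\]
The following lemma is due to Gurvits \cite{Gurvits}. We repeat his induction to
show that the fixed bodies $\mathcal C$ do not affect it.

\begin{lem}\label{lem:gurvits}
We have
\[
\inf_{t\in(0,\infty)^k}\frac{g(t)}{k^k\,t_1\cdots t_k}\ \le\
V_n(\mathcal B,\mathcal C).
\]
\end{lem}

\begin{proof}
For $1\le j\le k$ let
\[
\gamma_j=\inf_{t_1,\dots,t_j>0}
\frac{V_n\big((t_1B_1+\dots+t_jB_j)[j],\,B_{j+1},\dots,B_k,\,\mathcal C\big)}
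{j^j\,t_1\cdots t_j}.
\]
Then $\gamma_1=V_n(\mathcal B,\mathcal C)$, and $\gamma_k$ is the infimum in the
statement. We show that $\gamma_j\le\gamma_{j-1}$ for $2\le j\le k$.

Fix $t_1,\dots,t_{j-1}>0$, let $A=\sum_{i<j}t_iB_i$, and put
\[
v_l=V_n(A[j-l],B_j[l],B_{j+1},\dots,B_k,\mathcal C),\qquad 0\le l\le j .
\]
By Fact~\ref{fact:AF} this positive sequence is log-concave, so
$v_l\le v_0(v_1/v_0)^l$. For $s>0$ it follows that
\[
V_n\big((A+sB_j)[j],B_{j+1},\dots,B_k,\mathcal C\big)
=\sum_{l=0}^j\binom jl s^lv_l\ \le\ v_0\Big(1+\frac{sv_1}{v_0}\Big)^j .
\]
Taking $t_j=s=v_0/((j-1)v_1)$, we get
\[
\gamma_j\ \le\ \frac{v_1}{(j-1)^{j-1}\,t_1\cdots t_{j-1}} .
\]
The infimum of the right side over $t_1,\dots,t_{j-1}$ is $\gamma_{j-1}$.
\end{proof}

Lemma~\ref{lem:gurvits} bounds $g$ at one point. Concavity turns this into a
bound at every point.

\begin{lem}\label{lem:normalize}
After replacing each $B_i$ by a suitable positive multiple, we have
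\begin{equation}\label{eq:dominate}
g(t)\ \le\ (t_1+\dots+t_k)^k\,V_n(\mathcal B,\mathcal C)
\qquad\text{for all }t\in[0,\infty)^k .
\end{equation}
\end{lem}

\begin{proof}
The polynomial $g$ is homogeneous of degree $k$, and the coefficient of each
$t_i^k$ is positive. Hence $g$ attains its minimum on the set
$\{t\in(0,\infty)^k:t_1\cdots t_k=1\}$, say at $\tau$. Replace $B_i$ by
$\tau_iB_i$, so that the minimum is attained at $\mathbf 1=(1,\dots,1)$.
Lemma~\ref{lem:gurvits} then says that
$g(\mathbf 1)\le k^kV_n(\mathcal B,\mathcal C)$.

By the Lagrange condition, the partial derivatives of $g$ at $\mathbf 1$ are all
equal. By Euler's identity, each of them is $g(\mathbf 1)$. The function
$g^{1/k}$ is concave by Fact~\ref{fact:BM}, so it lies below its tangent plane at
$\mathbf 1$:
\[
g(t)^{1/k}\ \le\ g(\mathbf 1)^{1/k}\,\frac{t_1+\dots+t_k}{k}.
\]
Combining the two estimates gives \eqref{eq:dominate}.
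\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Both sides of the inequality are positively homogeneous of degree one in each
$B_i$, so we may assume \eqref{eq:dominate}. Among the finitely many lists
$L_1,\dots,L_n$ with entries in $\{B_1,\dots,B_k\}$, repetitions allowed, choose
one for which $V_n(L_1,\dots,L_n)$ is largest. For $|I|=k$, the list
$(\mathcal B,\mathcal L_{I^c})$ is one of the competitors, so
\[
V_n(\mathcal B,\mathcal L_{I^c})\ \le\ V_n(L_1,\dots,L_n).
\]
Insert this in Lemma~\ref{lem:reference} and divide by $V_n(L_1,\dots,L_n)>0$ to
obtain
\begin{equation}\label{eq:after-mode}
V_n(-\mathcal B,\mathcal C)\ \le\ \sum_{|I|=k}V_n(\mathcal L_I,\mathcal C).
\end{equation}
Write $L_1+\dots+L_n=\alpha_1B_1+\dots+\alpha_kB_k$, where the $\alpha_i$ are the
multiplicities in the chosen list, so that $\alpha_1+\dots+\alpha_k=n$. Expand
\[
g(\alpha)=V_n\big((L_1+\dots+L_n)[k],\mathcal C\big)
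=\sum_{i_1,\dots,i_k\in[n]}V_n(L_{i_1},\dots,L_{i_k},\mathcal C).
\]
Discarding the terms with a repeated index and using \eqref{eq:dominate}, we find
\begin{equation}\label{eq:discard}
k!\sum_{|I|=k}V_n(\mathcal L_I,\mathcal C)\ \le\ g(\alpha)\ \le\
n^k\,V_n(\mathcal B,\mathcal C).
\end{equation}
Together with \eqref{eq:after-mode}, this proves the theorem.
\end{proof}

\begin{rems}
(1) Theorem~\ref{thm:main} uses the hypothesis on $\mathcal B$ only in
\eqref{eq:lower}. It is therefore enough that, in some basis of $\RR^n$, each
$B_j$ contains a translate of each of its $k$-dimensional coordinate projections.

(2) When all the bodies are the same simplex, the only strict inequality in the
proof of Theorem~\ref{thm:general} is the first one in \eqref{eq:discard}. By
\eqref{eq:swap} we may assume $k\le n/2$ in Conjecture~\ref{conj:mixed}. The
conjecture would then follow if the $B_i$ could always be rescaled so that, for
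every list $L_1,\dots,L_n$ drawn from them, the average of
$V_n(\mathcal L_I,\mathcal C)$ over $|I|=k$ is at most
$V_n(\mathcal B,\mathcal C)$. We do not know whether this is possible.
\end{rems}

\end{document}
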